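\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{pr}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn*}{Notation}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Xl}{X_{\mathrm{lk}}}
\newcommand{\Xh}{X_{\mathrm{hi}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Spreading models and asymptotic models cannot be stabilized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halbeisen and Odell asked whether every Banach space has a subspace whose asymptotic models, or whose spreading models, are shared by all of its further subspaces. We answer both questions in the negative. There is a reflexive space with an unconditional basis in which, of any two disjointly supported block subspaces, each has a spreading model that dominates no asymptotic model of the other. In contrast, every Banach space has a subspace all of whose subspaces have one spreading model in common, isometrically. We also solve two further problems of Halbeisen and Odell. We construct a hereditarily indecomposable space whose asymptotic models are all $1$-unconditional, although it has no Asymptotically unconditional subspace, and from which no finite chain of asymptotic models leads to $c_0$ or $\ell_p$.
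\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question whether the asymptotic models of a Banach space become stable on a suitable subspace. The finite dimensional asymptotic invariants do. Every space has a subspace on which the asymptotic structure and the Krivine set are unchanged by passing to further subspaces (see \cite{MMT} and \cite{OS}). This rests on a diagonal argument that makes countably many decisions. Spreading models and asymptotic models are infinite sequences, and there may be continuum many of them to decide. The following problem is (5.2.3) in the arXiv version of \cite{HO}.

\begin{pr}[\cite{HO}]\label{P1}
Does every Banach space contain a basic sequence such that each of its asymptotic models is equivalent to an asymptotic model of every one of its block bases? Is there, at least, a basic sequence with one such model? The same questions are asked for spreading models.
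\end{pr}

The first problem on the list of Halbeisen and Odell asks whether a unique asymptotic model yields an Asymptotic $\ell_p$ or $c_0$ subspace. Argyros, Georgiou, and Motakis showed in \cite{AGM} that a space with a unique $\ell_1$ asymptotic model need not itself be Asymptotic $\ell_1$. That problem was then settled in \cite{AGMM}, and its version for spreading models in \cite{AM}. Here we solve Problem \ref{P1} and the two problems that follow it on the list. To our knowledge all three have remained open. Our main result is the following.

\begin{thm}\label{main}
There is a reflexive Banach space $\Xl$ with a $1$-unconditional basis and the following property. If $Y$ and $Z$ are disjointly supported block subspaces, then some spreading model of $Y$ dominates no asymptotic model of $Z$. In particular, neither the spreading models nor the asymptotic models stabilize, up to equivalence, on any subspace of $\Xl$.
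\end{thm}

Thus spreading models can record the position of a subspace in the ambient space. For subsequences they record it up to a finite set.

\begin{cor}\label{cor}
Let $(y_i)_i$ be a normalized block sequence in $\Xl$ and let $M,N\subset\N$ be infinite. Then every spreading model of $[y_i]_{i\in M}$ is equivalent to a spreading model of $[y_i]_{i\in N}$ if and only if $M\setminus N$ is finite. The same holds for asymptotic models.
\end{cor}

The weaker question in Problem \ref{P1} has a positive answer, even in isometric form.

\begin{thm}\label{persist}
Every infinite dimensional Banach space has a subspace $Y$ with a basis for which there is a sequence $(v_i)_i$ such that every subspace of $Y$ contains a normalized basic sequence generating $(v_i)_i$ as a spreading model. In a block subspace of $Y$ this sequence can be chosen to be a block sequence.
\end{thm}

The other two problems are (5.2.4) and (5.2.5) in \cite{HO}.

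\begin{pr}[\cite{HO}]\label{P2}
Suppose that $X$ has a basis and that all of its block asymptotic models are $1$-unconditional. Does $X$ contain an unconditional basic sequence? Does it contain an Asymptotically unconditional subspace?
\end{pr}

\begin{pr}[\cite{HO}]\label{P3}
Given $X$, is there a finite chain $X=X_0,X_1,\ldots,X_n$, each space being spanned by an asymptotic model of the preceding one, such that $X_n$ is isomorphic to $c_0$ or to some $\ell_p$?
\end{pr}

One space answers both in the negative.

\begin{thm}\label{second}
There is a reflexive hereditarily indecomposable space $\Xh$ with a bimonotone basis that satisfies the following.
\begin{itemize}
\item[(i)] Every asymptotic model of $\Xh$ is $1$-unconditional, whereas no subspace of $\Xh$ is Asymptotically unconditional.
\item[(ii)] No space in a finite chain of asymptotic models starting from $\Xh$ contains $c_0$ or $\ell_p$, $1\le p<\infty$.
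\end{itemize}
\end{thm}

Item (i) is the counterpart for unconditionality of the separation of arrays from trees in \cite{AGM} and \cite{AGMM}. Item (ii) extends the theorem of Odell and Schlumprecht \cite{OS} that spreading models need not contain $c_0$ or $\ell_p$. Its analogue for chains of spreading models is due to Argyros, Kanellopoulos, and Tyros \cite{AKT}.

Both spaces are built on the scheme of Schlumprecht \cite{S}, with the coding of Maurey and Rosenthal \cite{MR} in the forms developed in \cite{GM} and \cite{G}. Coding is normally used to make the norm large along coded sequences. This is of little help for Problem \ref{P1}, because large spreading models can be imitated by adding up countably many sequences (compare \cite{AOST}). In $\Xl$ we use it in the opposite way. Each node of a coding tree has its own operation, and this operation is \emph{forbidden} on sequences that follow a branch through the node. A sequence that follows an infinite branch then has a spreading model which is small at a set of scales that identifies the branch. The relation that expresses the prohibition is adapted from the essential incomparability of \cite{AGM}. Constraints on weights inside a saturated norm appear in \cite{AM} and \cite{AGMM}.

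The space $\Xh$ combines the $\ell_2$-sum of seminorms from \cite{OS} with special functionals of Gowers--Maurey type. The $\ell_2$-sum prevents a vector from carrying the codes of many different predecessors. For this reason arrays do not detect the conditional structure.

\begin{notn*}
All spaces are real, and subspaces are closed and infinite dimensional. We write $(e_i)_i$ for the unit vector basis of $c_{00}$ and $\ran x$ for the smallest interval containing $\supp x$. The restriction of $x$ to a set $E$ is $Ex$, and $x<y$ means that $\max\supp x<\min\supp y$. For a finite block sequence $(x_k)_k$ and a set of indices $I$ we put $x_I=\sum_{k\in I}x_k$. Standard facts on bases can be found in \cite{LT}.
\end{notn*}

\section{Asymptotic structures}

We collect the notions that appear in the statements above.

\begin{dfn}[\cite{BS} and \cite{HO}]
An array of normalized sequences $(x^i_k)_k$, $i\in\N$, generates $(w_i)_i$ as an \emph{asymptotic model} if, for all scalars $c_1,\ldots,c_n$,
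\[
\Big\|\sum_{i=1}^nc_ix^i_{k_i}\Big\|\longrightarrow\Big\|\sum_{i=1}^nc_iw_i\Big\|
\]
as $k_1<\cdots<k_n$ tend to infinity. If all rows are equal to $(x_k)_k$, then $(w_i)_i$ is the \emph{spreading model} of $(x_k)_k$.
\end{dfn}

In Theorems \ref{main} and \ref{second} the rows are taken to be weakly null. All spaces occurring there are reflexive, so this includes all basic sequences and all block sequences. We say that $(v_i)_i$ \emph{dominates} $(w_i)_i$ if $\|\sum c_iw_i\|\le D\|\sum c_iv_i\|$ for some $D$ and all scalars $(c_i)$.

\begin{dfn}[\cite{MMT}]
Consider the game of $n$ rounds in which player (S) names a finite codimensional subspace of $X$ and player (V) answers with a normalized vector from it. The space $X$ is \emph{Asymptotically unconditional} if there is $C$ such that, for every $n$, player (S) can force the resulting sequence to be $C$-unconditional.
\end{dfn}

Recall from \cite{GM} that a space with a basis is \emph{hereditarily indecomposable} if, for all block subspaces $Y,Z$ and $\e>0$, there are $y\in Y$ and $z\in Z$ with $\|y-z\|<\e\|y+z\|$. Such a space contains no unconditional basic sequence.

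\begin{rem}\label{perturb}
We shall use two standard reductions.

(i) If a weakly null array in a block subspace $Z$ generates $(w_i)_i$, we may assume that its rows are normalized block sequences in $Z$. For any rows $i_1<\cdots<i_n$, the norm of $\sum_tc_tx^{i_t}_{k_t}$ is then as close as we wish to that of $\sum_tc_tw_{i_t}$, provided that $k_1$ is large and each $k_{t+1}$ is large in comparison with $k_t$. We call such indices \emph{far apart}; the corresponding vectors are successive. This property persists when each row is replaced by a subsequence.

(ii) Every subspace contains a sequence $(z_i)_i$ such that $\sum_i\|z_i-y_i\|$ is as small as we wish for some normalized block sequence $(y_i)_i$. The isomorphism $T$ with $Ty_i=z_i$ satisfies $\|Tx_k-x_k\|\to0$ for every bounded block sequence $(x_k)_k$ of $(y_i)_i$. Hence $(y_i)_i$ and $(z_i)_i$ have the same block spreading and asymptotic models.
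\end{rem}

\section{A spreading model common to all subspaces}

In this section we prove Theorem \ref{persist}. Fix a basic sequence in the given space, and let $\mathcal D$ be the countable set of normalized multiples of its nonzero finite rational linear combinations. Until the last paragraph of the section, block subspaces are spanned by block sequences from $\mathcal D$.

A countable family $\F$ of subsets of $\mathcal D$, closed under finite intersections, is called \emph{large in $Y$} if each of its members meets every block subspace of $Y$. In particular, $\F$ is then a filter base.

\begin{lem}\label{filter}
Let $\F$ be large in $Y$, and let countably many bounded real functions on $\mathcal D$ be given. Then there are a block subspace $Y'$ of $Y$ and a family $\F'\supset\F$, large in $Y'$, along which all of these functions converge.
\end{lem}

\begin{proof}
Let $P\subset\mathcal D$. If $\F\cup\{P\}$ does not generate a large family in $Y$, then there are $S\in\F$ and a block subspace $Y_1$ of $Y$ with $S\cap P\cap Y_1=\emptyset$. In that case $\F\cup\{\mathcal D\setminus P\}$ generates a large family in $Y_1$. (We may assume that $\mathcal D\in\F$.) Hence we can always adjoin either $P$ or its complement.

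Next, suppose that $\F_1\subset\F_2\subset\cdots$ are large in $Y_1\supset Y_2\supset\cdots$ respectively. Then $\bigcup_n\F_n$ is large in a diagonal block subspace, since every block subspace of the latter has a tail in each $Y_n$.

Apply these two observations to the sets $\{\psi>t\}$, where $\psi$ is one of the given functions and $t\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persist}]
For $c\in\Q^n$ and $x_1,\ldots,x_n\in\mathcal D$ put $\psi_{c,n}(x_1,\ldots,x_n)=\|\sum_ic_ix_i\|$. We find $Y$ and a family $\F$, large in $Y$, for which all the limits
\[
\psi_{c,i}(x_1,\ldots,x_i)=\lim_{x\to\F}\psi_{c,i+1}(x_1,\ldots,x_i,x),\qquad 0\le i<n,
\]
exist. Start from $\{\mathcal D\}$ and apply Lemma \ref{filter} repeatedly. At the $m$-th step treat the countably many functions with $n-i=m$. Enlarging the family does not change the limits already obtained. Finally, take the union of the families and a diagonal subspace.

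Enumerate the finite rational sequences $c$, and let $Z$ be a block subspace of $Y$. Choose $x_1<x_2<\cdots$ in $\mathcal D\cap Z$ such that
\[
|\psi_{c,i+1}(x_{k_1},\ldots,x_{k_i},x_k)-\psi_{c,i}(x_{k_1},\ldots,x_{k_i})|<1/k
\]
for the first $k$ sequences $c$, all $i$ smaller than the length of $c$, and all $k_1<\cdots<k_i<k$. This is possible because these finitely many conditions on $x_k$ hold on a member of $\F$, and that member meets every tail of $Z$.

If $c\in\Q^n$ is among the first $k_1$ sequences and $k_1<\cdots<k_n$, then $\|\sum_ic_ix_{k_i}\|$ differs from $\psi_{c,0}$ by at most $n/k_1$. So $(x_k)_k$ generates a spreading model $(v_i)_i$ with $\|\sum_ic_iv_i\|=\psi_{c,0}$, and this does not depend on $Z$. Arbitrary subspaces and arbitrary block subspaces of $Y$ are handled by Remark \ref{perturb}(ii), with $(y_i)_i$ chosen in $\mathcal D$.
\end{proof}

\section{Estimates in saturated norms}

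This section contains the estimates shared by the two constructions. They are versions of those in \cite{S} and \cite{GM}. Put $m_1=16$, $m_{a+1}=m_a^4$, $n_1=4$, and, for $a\ge2$,
\[
N_a=n_{a-1}^{\,m_{a+1}+2},\qquad n_a=(2m_{a+1}N_a)^4.
\]
Note that $m_a\ge4^{a+1}$, $\sum_a1/m_a\le1/4$, $\sum_{a>b}1/m_a\le2/m_{b+1}$, and $\log m_a/\log n_a\to0$.

\begin{dfn}
Let $W\subset c_{00}$ and $W_a\subset W$, $a\in\N$. Put $\|x\|=\sup_{f\in W}f(x)$ and $p_a(x)=\sup_{f\in W_a}f(x)$. We call $(W,(W_a)_a)$ \emph{standard} if the following hold.
\begin{itemize}
\item[(i)] All of these sets are symmetric and closed under restriction to intervals. Moreover, $e_i^*\in W$ for all $i$, and $\|f\|_\infty\le1$ for all $f\in W$.
\item[(ii)] Every member of $W_a$ is of the form $m_a^{-1}(f_1+\cdots+f_r)$, with $0\le r\le n_a$ and $f_1<\cdots<f_r$ in $W$. If $a$ is even, then every such functional belongs to $W_a$.
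\item[(iii)] For $q=2$ or for $q=\infty$ we have $\|x\|=\max\{\|x\|_\infty,\|(p_a(x))_a\|_{\ell_q}\}$ for all $x\in c_{00}$.
\end{itemize}
\end{dfn}

Fix a standard norming set for the rest of this section. The basis is normalized and bimonotone. We refer to $a$ as a \emph{label}, and we write
\[
|x|_{>j}=\|(p_a(x))_{a>j}\|_{\ell_q},\qquad
\|x\|_{[r]}=\max\Big\{\sum_{i=1}^r\|E_ix\|:E_1<\cdots<E_r\text{ intervals}\Big\},
\]
where empty intervals are allowed. By (ii),
\begin{equation}\label{pa}
p_a(x)\le m_a^{-1}\|x\|_{[n_a]},\quad\text{with equality if $a$ is even.}
\end{equation}
An interval cuts at most two terms of a block sequence. Hence, if $x_1<\cdots<x_n$ have norm at most $C$, then
\begin{equation}\label{cut}
\Big\|\sum_{k=1}^nx_k\Big\|_{[r]}\le\max\sum_{i=1}^r\|x_{I_i}\|+2rC,
\end{equation}
where the maximum is over pairwise disjoint intervals $I_1,\ldots,I_r$ of $\{1,\ldots,n\}$.

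\begin{lem}\label{average}
For every $r$, every block subspace contains a finitely supported $x$ with $\|x\|_{[r]}<2\|x\|$.
\end{lem}

\begin{proof}
Let $N=8r$. Suppose that any $N$ successive vectors in the unit ball of the subspace have a sum of norm at most $3N/4$. By induction, the sum of $N^t$ successive normalized vectors then has norm at most $(3N/4)^t$. By \eqref{pa} this norm is at least $N^t/m_a$ when $a$ is even and $N^t\le n_a$. This contradicts $\log m_a/\log n_a\to0$. So some sum $x$ of $N$ such vectors has $\|x\|>3N/4$, and \eqref{cut} gives $\|x\|_{[r]}\le N+2r=5N/4$.
\end{proof}

\begin{dfn}
A block sequence $(x_k)_{k=1}^n$ is a \emph{$C$-rapidly increasing sequence ($C$-RIS) above $j$} if there are integers $j\le b_1<\cdots<b_{n+1}$ such that $\|x_k\|_{[n_{b_k}]}\le C$ and $\max\supp x_k\le b_{k+1}$ for all $k$.
\end{dfn}

\begin{prop}\label{RIS}
Let $j\ge2$ and $n\ge\sqrt{n_j}$, and let $(x_k)_{k=1}^n$ be a $C$-RIS above $j$. Below, $I$ ranges over the intervals of $\{1,\ldots,n\}$.
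\begin{itemize}
\item[(i)] For all $I$ we have $|x_I|_{>j}\le 2C(|I|/m_{j+1}+\sqrt n)$.
\item[(ii)] If $\theta\ge1/m_{j+1}$ and $p_j(x_I)\le C(\theta|I|+\sqrt n)$ for all $I$, then
\[
\Big\|\sum_{k=1}^nx_k\Big\|\le\Big\|\sum_{k=1}^nx_k\Big\|_{[n_{j-1}^2]}\le7C\theta n.
\]
The hypothesis always holds for $\theta=1/m_j$.
\end{itemize}
\end{prop}

\begin{proof}
Split the sequence $(p_a(x_k))_{a>j}$ into three parts. For $a\le b_k$ we have $p_a(x_k)\le C/m_a$. The part with $b_k<a\le b_{k+1}$ has $\ell_q$-norm at most $C$, and these parts are disjointly supported for different $k$. Finally, since $\|x_k\|_{\ell_1}\le Cb_{k+1}$,
\[
\sum_{a>b_{k+1}}p_a(x_k)\le 2Cb_{k+1}/m_{b_{k+1}+1}\le C2^{-k}.
\]
Summing over $k\in I$ gives $|x_I|_{>j}\le2C|I|/m_{j+1}+C\sqrt{|I|}+C$, and (i) follows.

For (ii), put $\gamma=4C\sqrt n$. The formula for the norm, \eqref{pa} and (i) yield
\begin{equation}\label{step}
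\|x_I\|\le3C\theta|I|+\gamma+\tfrac14\|x_I\|_{[n_{j-1}]}.
\end{equation}
We claim that, for every $d\ge0$ and all $I$,
\[
\|x_I\|\le(4^{-d}+4\theta)C|I|+(n_{j-1}^d-1)\gamma.
\]
This is clear for $d=0$. If it holds for $d$, then \eqref{cut} and $2C\le\gamma$ give
\begin{equation}\label{step2}
\|x_I\|_{[r]}\le(4^{-d}+4\theta)C|I|+rn_{j-1}^d\gamma.
\end{equation}
Substituting this in \eqref{step} with $r=n_{j-1}$, and using $n_{j-1}\ge4$, proves the claim for $d+1$.

Now take $d=m_{j+1}$ and $r=n_{j-1}^2$ in \eqref{step2}. The first term is at most $5C\theta n$. The second equals $4CN_j\sqrt n$, which is at most $2C\theta n$ because $\sqrt n\ge2m_{j+1}N_j$. The last assertion follows from $p_j(x_k)\le C/m_j$.
\end{proof}

\begin{dfn}
Let $l$ be even. A finitely supported vector $y$ is \emph{$l$-exact} if
\[
\|y\|_{[n_{l-1}^2]}\le14,\qquad\|y\|_\infty\le1/m_l,\qquad|y|_{>l}\le1/m_l,
\]
and there are $f_1<\cdots<f_{n_l/2}$ in $W$, supported in $\ran y$, such that $g=m_l^{-1}\sum_kf_k$ satisfies $g(y)=1$. We call $g$ the functional of $y$.
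\end{dfn}

\begin{prop}\label{exact}
For every even $l$, every block subspace contains an $l$-exact vector.
\end{prop}

\begin{proof}
Let $n=n_l/2$. Using Lemma \ref{average} and rescaling, choose inductively a $2$-RIS $(x_k)_{k=1}^n$ above $l$ in the subspace, together with $f_k\in W$ supported in $\ran x_k$ and satisfying $f_k(x_k)=1$. Put $y=(m_l/n)\sum_kx_k$. Then $g(y)=1$ and $\|y\|_\infty\le2m_l/n\le1/m_l$. Proposition \ref{RIS} gives $\|y\|_{[n_{l-1}^2]}\le14$ and
\[
|y|_{>l}\le4m_l/m_{l+1}+4m_l/\sqrt n\le1/m_l.\qedhere
\]
\end{proof}

\begin{rem}\label{exactrem}
An $l$-exact vector satisfies $1\le\|y\|\le14$ and
\[
p_a(y)\le14/m_{\min\{a,l\}}\quad\text{for }a\ne l.
\]
Suppose that $y_1<\cdots<y_n$, where $y_k$ is $l_k$-exact, $l_1>j$ and $l_{k+1}>\max\{l_k,\max\supp y_k\}$. Then $(y_k)_k$ is a $14$-RIS above $j$, with $b_k=l_k-1$ for $k\le n$.
\end{rem}

\section{A space whose asymptotic models cannot be stabilized}

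In this section we define $\Xl$ and prove Theorem \ref{main} and Corollary \ref{cor}.

\subsection{Definition of the space $\Xl$}
Let $\T$ be the tree of all finite sequences $t=(F_1,\ldots,F_k)$, $k\ge0$, of successive nonempty finite subsets of $\N$. It is ordered by extension, denoted $\preceq$. Fix an injection $\sigma$ from $\T$ into the even positive integers such that
\[
\sigma(t^\frown F)>\max\{\sigma(t),\max F\}.
\]

\begin{dfn}
Let $s\in\T$. Two pairs $(f,a)$ and $(f',a')$ in $c_{00}\times(\N\cup\{\infty\})$ are \emph{linked above $s$} if, possibly after interchanging them, there are $t,t'\in\T$ and a set $F$ such that
\[
a=\sigma(t),\qquad a'=\sigma(t'),\qquad s\preceq t,\qquad t^\frown F\preceq t',\qquad\supp f\cap F\ne\emptyset.
\]
\end{dfn}

A \emph{labelled functional} is a pair $(f,a)$ with $f\in W_a$, or a pair $(\pm e_i^*,\infty)$.

\begin{dfn}
Let $W$ and $W_a$, $a\in\N$, be the smallest sets that contain $0$ and satisfy the following.
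\begin{itemize}
\item[(i)] The set $W$ contains $\pm e_i^*$, $i\in\N$, and all the sets $W_a$.
\item[(ii)] If $a$ is even, $r\le n_a$ and $f_1<\cdots<f_r$ are in $W$, then $m_a^{-1}\sum_if_i\in W_a$.
\item[(iii)] Let $s\in\T$, $j=\sigma(s)+1$ and $r\le n_j$. Let $(f_i,a_i)_{i=1}^r$ be labelled functionals with $f_1<\cdots<f_r$ and $a_i>j$ for all $i$, no two of which are linked above $s$. Then $m_j^{-1}\sum_if_i\in W_j$.
\end{itemize}
The space $\Xl$ is the completion of $c_{00}$ under the norm induced by $W$.
\end{dfn}

Shrinking supports cannot create links. By induction, $W$ and the sets $W_a$ are therefore closed under restriction to arbitrary subsets of $\N$ and under changes of signs of the coordinates. So the norming set is standard with $q=\infty$, and the basis is $1$-unconditional.

\begin{prop}
The space $\Xl$ is reflexive.
\end{prop}

\begin{proof}
By \eqref{pa}, no block sequence is equivalent to the basis of $c_0$. For every $j\ge2$, every block subspace contains a $2$-RIS above $j$ of length $n_j$ whose terms have norm at least one. By Proposition \ref{RIS} its sum has norm at most $14n_j/m_j$. Hence no block sequence is equivalent to the basis of $\ell_1$. James' theorem on unconditional bases (see \cite[Section 1.c]{LT}) now applies.
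\end{proof}

\subsection{The spreading model of a branch}
Fix disjointly supported block subspaces $Y$ and $Z$. By Proposition \ref{exact} we can choose inductively $x_1<x_2<\cdots$ in $Y$ such that $x_k$ is $l_k$-exact, where
\[
F_k=\supp x_k\quad\text{and}\quad l_k=\sigma(F_1,\ldots,F_{k-1}).
\]
Denote the branch $(F_1,F_2,\ldots)$ by $A$ and its initial segment of length $h$ by $A|h$. Put $j_h=\sigma(A|h)+1$. Let $(v_i)_i$ be a spreading model generated by a subsequence of $(x_k/\|x_k\|)_k$, and let $\lambda(n)=\|v_1+\cdots+v_n\|$.

\begin{prop}\label{upper}
The following estimates hold.
\begin{itemize}
\item[(i)] $\lambda(n)\le98n/m_a$ whenever $a\ge2$ and $n\ge\sqrt{n_a}$.
\item[(ii)] $\lambda(n_j)\le98n_j/m_{j+1}$ whenever $j=j_h$ for some $h$.
\end{itemize}
\end{prop}

\begin{proof}
By unconditionality and $\|x_k\|\ge1$, it suffices to estimate $\|x_K\|$ for sets $K$ of the required size with $\min K$ large. By Remark \ref{exactrem}, $(x_k)_{k\in K}$ is then a $14$-RIS above any prescribed label. So (i) follows from Proposition \ref{RIS}.

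For (ii), we may assume that $k>h$, $l_k>j$ and $m_{l_k}\ge n_jm_{j+1}$ for all $k\in K$. Let $g=m_j^{-1}\sum_if_i\in W_j$ be formed from the labelled functionals $(f_i,a_i)$. Call $k\in K$ \emph{matched} if there is $i$ with $a_i=l_k$ and $\supp f_i\cap F_k\ne\emptyset$. If $k<k'$ were both matched, the two corresponding functionals would be linked above $A|h$, with $t=A|(k-1)$, $F=F_k$ and $t'=A|(k'-1)$. Hence at most one $k$ is matched, and for it $|g(x_k)|\le14$.

Suppose that $k$ is not matched. The functionals with $a_i=l_k$ vanish on $x_k$. For those with $j<a_i<l_k$, put $E_i=\ran f_i$. By \eqref{pa} and $n_j\le n_{l_k-1}$,
\[
\sum_{a_i<l_k}|f_i(x_k)|\le\frac1{m_{j+1}}\sum_i\|E_ix_k\|_{[n_{l_k-1}]}\le\frac1{m_{j+1}}\|x_k\|_{[n_{l_k-1}^2]}\le\frac{14}{m_{j+1}}.
\]
Each functional with $a_i>l_k$, including $a_i=\infty$, contributes at most $1/m_{l_k}$. Together these contribute at most $1/m_{j+1}$. Thus $|g(x_k)|\le15/(m_jm_{j+1})$.

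It follows that $p_j(x_I)\le14(|I|/m_{j+1}+1)$ for every $I\subset K$. Apply Proposition \ref{RIS}(ii) with $\theta=1/m_{j+1}$.
\end{proof}

\subsection{Lower estimates away from the branch}
The next lemma provides functionals that are eligible for the operations with odd labels. It is important that $c$ does not depend on $l$.

\begin{lem}\label{high}
For every $D'\ge1$ there are $c>0$ and integers $N(l)$, $l\in\N$, with the following property. If $z\in c_{00}$, $\|z\|=1$ and $\|z\|_{[N(l)]}\le D'$, then there is a labelled functional $(f,a)$ with $a>l$, $\supp f\subset\supp z$ and $f(z)\ge c$.
\end{lem}

\begin{proof}
Choose $L$ and $d$ with $m_L\ge4D'$ and $4^d\ge4D'$, and put $N(l)=n_L^dn_l$. Let $\beta$ be the supremum of $f(z)$ over all labelled functionals $(f,a)$ with $a>l$. Considering separately the labels above $l$, those at most $L$, and those in between, we obtain for every interval $E$
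\[
\|Ez\|\le\beta+\tfrac14\|Ez\|_{[n_L]}+m_L^{-1}\|Ez\|_{[n_l]}.
\]
Summing over $n_L^t$ successive intervals, for $0\le t<d$, gives
\[
\|z\|_{[n_L^t]}\le n_L^t\beta+\tfrac14\|z\|_{[n_L^{t+1}]}+\tfrac14.
\]
By iteration, $1\le dn_L^d\beta+\frac13+4^{-d}D'\le dn_L^d\beta+\frac7{12}$. We may take $c=1/(3dn_L^d)$ and restrict the resulting functional to $\supp z$.
\end{proof}

\begin{prop}\label{lower}
The sequence $(v_i)_i$ dominates no asymptotic model of $Z$.
\end{prop}

\begin{proof}
Let $(z^i_k)_k$, $i\in\N$, be normalized block sequences in $Z$ that generate $(w_i)_i$, as in Remark \ref{perturb}. Suppose that $(v_i)_i$ dominates $(w_i)_i$. Then, for some $D\ge1$ and all finite sets $G$,
\begin{equation}\label{dom}
\Big\|\sum_{i\in G}w_i\Big\|\le D\lambda(|G|).
\end{equation}

\emph{Step 1.} Put $D'=99D$. We claim that, for each $N$, all but finitely many rows satisfy $\limsup_k\|z^i_k\|_{[N]}<D'$. Otherwise, take an even $a$ such that $n=\sqrt{n_a}\ge N$, and a set $G$ of $n$ rows for which this fails. Since $nN\le n_a$, choosing far apart indices and using \eqref{pa} gives $\|\sum_{i\in G}w_i\|\ge D'n/m_a$. This contradicts \eqref{dom} and Proposition \ref{upper}(i).

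Let $c$ be given by Lemma \ref{high}. After discarding finitely many rows, and finitely many terms of each row, we find numbers $l(i)\to\infty$ and labelled functionals $(f^i_k,a^i_k)$ such that
\[
a^i_k>l(i),\qquad\supp f^i_k\subset\supp z^i_k,\qquad f^i_k(z^i_k)\ge c.
\]

\emph{Step 2.} If $a^i_k=\sigma(t)$ for some $t\in\T$, let $r^i_k$ be the length of the longest common initial segment of $t$ and $A$. Otherwise put $r^i_k=0$. We observe that
\begin{equation}\label{link}
\text{if two of these functionals are linked above $A|h$, their numbers $r$ are equal and at least $h$.}
\end{equation}
Indeed, let $t$, $F$ and $t'$ witness the link. The set $F$ meets the support of a vector of $Z$, so it is none of the sets $F_k$. Hence $t^\frown F$ is not an initial segment of $A$. Therefore $t$ and $t'$ have the same longest common initial segment with $A$, and this segment extends $A|h$.

\emph{Step 3.} Passing to a subsequence in each row, assume that $(r^i_k)_k$ is either constant or tends to infinity. We show that, for all large $h$ and $j=j_h$, there is a set $G$ of $n_j$ rows with $l(i)\ge j$ that has the following property: there are arbitrarily far apart indices $k_i$, $i\in G$, for which no two of the functionals $(f^i_{k_i},a^i_{k_i})$ are linked above $A|h$.

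Suppose first that infinitely many rows have the same constant value $R$. Take $h>R$ and choose $G$ among these rows. Then \eqref{link} excludes all links.

In the remaining case each constant value occurs in only finitely many rows. For any $h$, choose $G$ so that its constant rows have distinct values. In the other rows of $G$, choose the indices so large that all the numbers $r^i_{k_i}$, $i\in G$, are distinct. Again \eqref{link} excludes all links.

In both cases $m_j^{-1}\sum_{i\in G}f^i_{k_i}\in W_j$. Hence, by \eqref{dom} and Proposition \ref{upper}(ii),
\[
\frac{cn_j}{m_j}\le\Big\|\sum_{i\in G}w_i\Big\|\le\frac{98Dn_j}{m_{j+1}}.
\]
Since $j_h\to\infty$, this is false for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The first assertion of the theorem is Proposition \ref{lower}. For a normalized block sequence $(y_i)_i$, apply it to $Y=[y_{2i}]_i$ and $Z=[y_{2i-1}]_i$. We obtain a spreading model of $[y_i]_i$ that is not equivalent to any asymptotic model of its subspace $Z$. Every spreading model is an asymptotic model, so neither class is stable on $[y_i]_i$. By Remark \ref{perturb}(ii), the same is true of every subspace and every basic sequence in $\Xl$.

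If $M\setminus N$ is infinite, apply the theorem to $[y_i]_{i\in M\setminus N}$ and $[y_i]_{i\in N}$. If $M\setminus N$ is finite, then every block sequence of $(y_i)_{i\in M}$ eventually lies in $[y_i]_{i\in N}$. So every model of the first space is a model of the second.
\end{proof}

\section{A hereditarily indecomposable space with $1$-unconditional asymptotic models}

In this final section we prove Theorem \ref{second}.

\subsection{Definition of the space $\Xh$}
Let $\mathcal Q$ be the countable set of all tuples $(j;(g_1,E_1),\ldots,(g_k,E_k))$ of the following kind: $j$ is odd, $k\ge0$, $E_1<\cdots<E_k$ are nonempty finite intervals, and $g_i\in c_{00}$ has rational coordinates and is supported in $E_i$. Fix an injection $\tau$ from $\mathcal Q$ into the even positive integers. We require that the value $l$ of a tuple exceeds $j$, $\max E_k$, and the values of its proper initial segments, and that $m_l\ge n_j^2$.

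A sequence $(g_i,E_i)_{i=1}^r$ as above, with $r\le n_j$, is \emph{$j$-special} if, for every $i\le r$,
\[
g_i\in W_{l_i},\quad\text{where}\quad l_i=\tau(j;(g_1,E_1),\ldots,(g_{i-1},E_{i-1})).
\]

\begin{dfn}
Let $W$ and $W_a$, $a\in\N$, be the smallest sets that contain $0$ and satisfy the following.
\begin{itemize}
\item[(i)] The set $W$ contains $\pm e_i^*$, $i\in\N$, and all finite sums $\sum_a\beta_ag_a$ with $g_a\in W_a$, $\beta_a\in\Q$ and $\sum_a\beta_a^2\le1$.
\item[(ii)] If $a$ is even, $r\le n_a$ and $f_1<\cdots<f_r$ are in $W$, then $m_a^{-1}\sum_if_i\in W_a$.
\item[(iii)] If $j$ is odd, $(g_i,E_i)_{i=1}^r$ is $j$-special, $E$ is an interval and $\e_i\in\{-1,0,1\}$, then $m_j^{-1}\sum_i\e_iEg_i\in W_j$.
\end{itemize}
The space $\Xh$ is the completion of $c_{00}$ under the norm induced by $W$.
\end{dfn}

By induction, all members of $W$ have rational coordinates, and the norming set is standard with $q=2$.

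\begin{prop}\label{HI}
Let $Y,Z$ be block subspaces of $\Xh$, let $j\ge3$ be odd, and put $n=n_j$. One can choose $y_1<z_1<\cdots<y_n<z_n$, with $y_i\in Y$ and $z_i\in Z$ of norm between $1$ and $14$, such that
\[
\Big\|\sum_{i=1}^n(y_i+z_i)\Big\|\ge\frac{2n}{m_j}\qquad\text{and}\qquad\Big\|\sum_{i=1}^n(y_i-z_i)\Big\|\le\frac{196n}{m_{j+1}}.
\]
Each vector may be chosen as far out as desired once the preceding ones are known.
\end{prop}

\begin{proof}
Given $(g_t,E_t)_{t<i}$, let $l_i=\tau(j;(g_t,E_t)_{t<i})$. Choose $l_i$-exact vectors $y_i<z_i$ in $Y$ and $Z$, and put $E_i=\ran(y_i+z_i)$. Let $g_i$ be the sum of their functionals. Each of these has $n_{l_i}/2$ terms, so $g_i\in W_{l_i}$. The sequence $(g_i,E_i)_{i\le n}$ is $j$-special, and $m_j^{-1}\sum_ig_i$ gives the first estimate.

The vectors $x_i=y_i-z_i$ form a $28$-RIS above $j$, and $g_i(x_i)=0$. Consider $h=m_j^{-1}\sum_t\e_tE\tilde g_t\in W_j$, formed from a $j$-special sequence $(\tilde g_t,\tilde E_t)_t$ with labels $\tilde l_t$. Let $t_0$ be the first index at which the two special sequences differ, with $t_0=\infty$ if there is none.

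For $t<t_0$, the functional $E\tilde g_t=Eg_t$ vanishes on every $x_i$, unless $i=t$ and $E$ contains part, but not all, of $E_t$. There are at most two such $t$, and each contributes at most $28$. For $t\ge t_0$, the injectivity of $\tau$ shows that $\tilde l_t=l_i$ is possible only when $t=i=t_0$. This pair contributes at most $28$. By Remark \ref{exactrem} and the choice of $\tau$, each of the at most $n^2$ other pairs $(t,i)$ contributes at most $28/n^2$.

Hence $p_j(x_I)\le112/m_j\le28$ for all $I$. Proposition \ref{RIS}(ii), with $\theta=1/m_{j+1}$, gives the second estimate.
\end{proof}

\subsection{Chains of asymptotic models}
We isolate the properties of $\Xh$ that are inherited by asymptotic models.

\begin{dfn}
A space with a normalized bimonotone basis belongs to the class $\CC$ if there are a constant $K$ and seminorms $p_a$, $a\in\N$, on the span of the basis, which do not increase under restriction to intervals and satisfy the following.
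\begin{itemize}
\item[(C1)] $|x|\le\|x\|\le|x|+K\|x\|_{\ell_2}$, where $|x|=(\sum_ap_a(x)^2)^{1/2}$.
\item[(C2)] $\|x\|_{[n_a]}\le m_a\|x\|$ for every even $a$.
\item[(C3)] If $x_1<\cdots<x_n$ have norm at most $C$, then, for every $a$,
\[
p_a\Big(\sum_kx_k\Big)\le m_a^{-1}\Big(\max\sum_{i=1}^{n_a}\|x_{I_i}\|+2n_aC\Big),
\]
where the maximum is over pairwise disjoint intervals $I_i$ of $\{1,\ldots,n\}$.
\end{itemize}
\end{dfn}

By \eqref{pa} and \eqref{cut}, $\Xh\in\CC$. Iterating (C2) with $a=2$, and using $n_2\ge m_2^4$, gives $\|x\|_{[n]}\le m_2n^{1/4}\|x\|$ for every $n$. So the $n$-th largest coefficient of $x$ has modulus at most $m_2n^{-3/4}\|x\|$. Thus there is an absolute constant $K_0$ such that $\|x\|_{\ell_2}\le K_0\|x\|$ in every space of the class.

\begin{lem}\label{cesaro}
Let $(u_r)_r$ be a block sequence in the unit ball of a space in $\CC$. After passing to a subsequence, the numbers
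\[
s(M)=\sup\Big\{\Big\|\sum_{r\in F}\pm E_ru_r\Big\|:|F|\le M,\ E_r\text{ intervals}\Big\}
\]
satisfy $s(M)/M\to0$.
\end{lem}

\begin{proof}
The sequences $(p_a(u_r))_a$ lie in the unit ball of $\ell_2$. Passing to a subsequence, write
\begin{equation}\label{profile}
(p_a(u_r))_a=\mu+\nu_r+\rho_r,
\end{equation}
where $\mu\in\ell_2$, the vectors $\nu_r$ are successive and of norm at most $2$, and $\sum_r\|\rho_r\|_{\ell_2}\le1$.

The function $s$ is subadditive, so $\gamma=\lim_Ms(M)/M$ exists. Given $\e>0$, there is $B$ such that $s(M)\le(\gamma+\e)M+B$ for all $M$. Let $z$ be one of the sums that define $s(M)$, and fix $L$. By (C3),
\[
\sum_{a\le L}p_a(z)\le(\gamma+\e)M/4+B',
\]
where $B'$ depends only on $B$ and $L$. By \eqref{profile},
\[
\Big(\sum_{a>L}p_a(z)^2\Big)^{1/2}\le M\|(\mu_a)_{a>L}\|_{\ell_2}+2\sqrt M+1.
\]
Also $\|z\|_{\ell_2}\le K_0\sqrt M$. Now (C1) gives $\gamma\le(\gamma+\e)/4+\|(\mu_a)_{a>L}\|_{\ell_2}$. Since $\e$ and $L$ are arbitrary, $\gamma=0$.
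\end{proof}

\begin{prop}\label{class}
Every space in $\CC$ is reflexive and contains neither $c_0$ nor $\ell_p$, $1\le p<\infty$. Each of its asymptotic models spans a space in $\CC$.
\end{prop}

\begin{proof}
By Lemma \ref{cesaro} every bounded block sequence is weakly null, so the basis is shrinking. By (C2), the sum of $n_a$ successive vectors of norm at least $\delta$ has norm at least $\delta n_a/m_a$ for even $a$. Hence the basis is boundedly complete, and the space is reflexive. As $\log m_a/\log n_a\to0$, the same estimate excludes $\ell_p$ for $1<p<\infty$.

Let normalized block sequences $(x^i_k)_k$, $i\in\N$, generate $(w_i)_i$. We may assume that each row has a decomposition \eqref{profile}, with terms $\mu^i$, $\nu^i_k$ and $\rho^i_k$. For a free ultrafilter $\mathcal U$ on $\N$ define
\[
p_a\Big(\sum_{i=1}^nc_iw_i\Big)=\lim_{k_1\to\mathcal U}\cdots\lim_{k_n\to\mathcal U}p_a\Big(\sum_{i=1}^nc_ix^i_{k_i}\Big).
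\]
The norm of the model is given by the same iterated limit. So monotonicity under restriction to intervals, (C2), (C3), and the first inequality in (C1) pass to the model.

Let $z=\sum_{i\le n}c_ix^i_{k_i}$ with far apart indices, so that the vectors $\nu^i_{k_i}$ are disjointly supported. For every $L$, (C1) gives
\[
\|z\|\le\Big(\sum_{a\le L}p_a(z)^2\Big)^{1/2}+\sum_{i\le n}|c_i|\Big(\|(\mu^i_a)_{a>L}\|_{\ell_2}+\|\rho^i_{k_i}\|_{\ell_2}\Big)+(2+KK_0)\|c\|_{\ell_2}.
\]
Take the iterated limit and then let $L\to\infty$. This proves the second inequality in (C1) for the model, with constant $2+KK_0$.
\end{proof}

\subsection{Changes of signs}
The following lemma is the reason why arrays in $\Xh$ do not detect its conditional structure.

\begin{lem}\label{flip}
Let $(u_r)_r$ be a block sequence in the unit ball of $\Xh$, and let $\delta>0$. There is $R$ such that, for every finitely supported $v>u_R$ with $0<\|v\|\le1$, there is $r\le R$ with
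\[
\|u_r+v\|\le\|u_r-v\|+2\delta.
\]
\end{lem}

\begin{proof}
It suffices to prove this for a subsequence, so assume the conclusion of Lemma \ref{cesaro}. Choose $M$ with $s(M)<\delta M$. Then, for every $g\in W$, there are fewer than $M$ indices $r$ such that $|g(Eu_r)|>\delta$ for some interval $E$. Choose $L$ with $\sum_{a>L}2/m_a\le\delta$, and let $R\ge Mn_L/\delta^2$.

Given $v$, put $c=\min\supp v$. Say that an interval \emph{crosses} if it contains both $c-1$ and $c$. A label $l=\tau(j;(g_1,E_1),\ldots,(g_k,E_k))$ is \emph{bad for $r$} if there is $t\le k$ such that $E_t$ crosses, $g_t\in W$, and $|g_t(Eu_r)|>\delta$ for some interval $E$. At most one $E_t$ crosses, so each label is bad for fewer than $M$ indices. Since $\sum_lp_l(v)^2\le1$, averaging gives an $r\le R$ with
\begin{equation}\label{bad}
\sum_{l\text{ bad for }r}p_l(v)^2\le M/R\le\delta^2/n_L.
\end{equation}
Put $u=u_r$, $x=u+v$ and $y=u-v$. Let $\Delta\ge0$ be the maximum of $\|Ex\|-\|Ey\|$ over all intervals $E$, including the empty one. We shall show that $\Delta\le2\delta$.

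If an interval $F$ does not cross, then $Fx=\pm Fy$. Among successive intervals at most one crosses. Hence \eqref{pa} gives, for every interval $E$,
\begin{equation}\label{even}
p_a(Ex)\le p_a(Ey)+\Delta/m_a\qquad(a\text{ even}).
\end{equation}

Now let $j$ be odd. The value of a member of $W_j$ at $Ex$ has the form $m_j^{-1}\sum_i\e_ig_i(Fx)$, where $(g_i,E_i)_i$ is $j$-special, with labels $l_i$, and $F\subset E$ is an interval. We modify this functional and evaluate the result at $Ey$. If no $E_i$ crosses, we change the signs of the terms to the right of $c-1$, and the value is unchanged. Suppose that $E_t$ crosses. There are three cases.

\emph{Case 1: $j>L$.} Delete the $t$-th term and change the signs of the later ones. The value decreases by at most $\|x\|/m_j\le2/m_j$.

\emph{Case 2: $j\le L$ and $|g_t(Fu)|\le\delta$.} Change the signs of the $t$-th term and of the later ones. The value decreases by at most $2\delta/m_j$.

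\emph{Case 3: $j\le L$ and $|g_t(Fu)|>\delta$.} The labels $l_i$, $i>t$, are distinct and bad for $r$, and the corresponding terms act only on $v$. By \eqref{bad} and the Cauchy--Schwarz inequality,
\[
\sum_{i>t}|g_i(Fx)|\le\delta.
\]
Delete these terms. Since $l_t$ is even, \eqref{even} provides $g'\in W_{l_t}$, supported in $F\cap E_t$, with
\[
g'(Fy)\ge p_{l_t}((F\cap E_t)x)-\Delta-\delta\ge\e_tg_t(Fx)-\Delta-\delta.
\]
The sequence $(g_1,E_1),\ldots,(g_{t-1},E_{t-1}),(g',E_t)$ is again $j$-special, so we may replace $\e_tg_t$ by $g'$. The earlier terms act only on $u$. In total, the value decreases by at most $(\Delta+2\delta)/m_j$.

We have shown that $p_a(Ex)-p_a(Ey)\le(\Delta+2\delta)/m_a$ for $a\le L$. For $a>L$ the same bound holds with the additional term $2/m_a$. Since $\|Ex\|_\infty=\|Ey\|_\infty$, the formula for the norm gives
\[
\|Ex\|-\|Ey\|\le\sum_a\big(p_a(Ex)-p_a(Ey)\big)^+\le(\Delta+2\delta)/4+\delta.
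\]
Taking the maximum over $E$ yields $\Delta\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Since $\Xh\in\CC$, Proposition \ref{class} gives reflexivity and, by induction along the chain, item (ii). As $m_j/m_{j+1}\to0$, Proposition \ref{HI} shows that $\Xh$ is hereditarily indecomposable.

Next take $Y=Z$ in Proposition \ref{HI}. The basis is shrinking, so a normalized block vector of $Y$ that lies sufficiently far out is arbitrarily close to any given finite codimensional subspace of $Y$. Hence, in the game of $2n_j$ rounds, player (V) can produce an arbitrarily small perturbation of the normalized vectors $y_1,z_1,\ldots,y_{n_j},z_{n_j}$. The unconditional constant of these vectors is at least $m_{j+1}/(98m_j)$. So no block subspace is Asymptotically unconditional. This property is an isomorphic invariant and passes to subspaces, so no subspace of $\Xh$ has it.

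Finally, let block sequences $(x^i_k)_k$, $i\in\N$, generate an asymptotic model $(w_i)_i$. Fix $1\le s<n$, nonzero scalars $c_1,\ldots,c_n$ with $\sum_i|c_i|\le1$, and $\delta>0$. Choose a block sequence $(u_r)_r$ whose terms have the form $\sum_{i\le s}c_ix^i_{k_i}$ with far apart indices, and let $R$ be given by Lemma \ref{flip}. Then choose $v=\sum_{s<i\le n}c_ix^i_{k_i}$, with far apart indices that are also far beyond those used in $u_1,\ldots,u_R$. We can arrange that, for all $r\le R$ and both signs, $\|u_r\pm v\|$ is within $\delta$ of
\[
\Big\|\sum_{i\le s}c_iw_i\pm\sum_{s<i\le n}c_iw_i\Big\|.
\]
By Lemma \ref{flip}, the norm with the plus sign exceeds the one with the minus sign by at most $4\delta$. Letting $\delta\to0$ and using symmetry, we see that the two norms are equal. By homogeneity and continuity this holds for all scalars. Every change of signs is a composition of such changes on final segments and of multiplication by $-1$. Therefore $(w_i)_i$ is $1$-unconditional.
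\end{proof}

\end{document}
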